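\documentclass[11pt,reqno]{amsart}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\gfr}{\mathfrak g}
\newcommand{\B}{\mathfrak B}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ad}{\mathsf{Ad}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Hit}{\mathsf{Hit}(d,S)}
\newcommand{\Hm}{\mathsf H}
\newcommand{\X}{\mathscr X(\pi,G)}
\newcommand{\Reps}{\mathscr R(\pi,G)}
\newcommand{\Alg}{\mathcal A}
\newcommand{\ub}[1]{\underline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
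\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Hamiltonian subsurface deformations]{A characterization of Hamiltonian subsurface deformations of surface group representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Camacho-Cadena, Farre and Wienhard proved that the Hamiltonian flow of an invariant multi-function on the character variety of a closed surface is a subsurface deformation, provided that a certain decomposition of the character variety is a smooth foliation. We remove this hypothesis and prove a converse. For a simply connected complex semisimple group, a regular or holomorphic function generates subsurface deformations along $\Sigma$ if and only if it is induced by an invariant multi-function of curves in $\Sigma$. Consequently, the algebras of functions attached to a subsurface and to its complement are each other's Poisson centralizers. We also prove that on the $\SL(d,\R)$ Hitchin component the flows of the trace and of the eigenvalue lengths of an arbitrary closed curve exist for all time.
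\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least two, with fundamental group $\pi$, and let $G$ be a reductive Lie group. Goldman's symplectic form \cite{Go84} turns every smooth function on the smooth part $\X$ of the character variety into a flow. A basic question about such a flow is which part of the surface it deforms.

For simple closed curves the answer is classical. On Teichm\"uller space, Wolpert showed that the length of a simple closed curve generates the Fenchel--Nielsen twist \cite{Wo}. Goldman proved that any class function of $G$, evaluated on a simple closed curve, generates a flow which changes the representation on each complementary piece only by a conjugation \cite{Go86}.

Camacho-Cadena, Farre and Wienhard \cite{CFW} extended this to \emph{invariant multi-functions}. These are functions $f\colon G^k\to\R$ invariant under simultaneous conjugation. A tuple $\ub\alpha\in\pi^k$ gives the function $f_{\ub\alpha}([\rho])=f(\rho(\ub\alpha))$. Their main theorem says that if $\ub\alpha$ is supported on a subsurface $S_0$, then the Hamiltonian vector field of $f_{\ub\alpha}$ is tangent to the \emph{leaves} on which the restrictions of $\rho$ to the components of $S\smallsetminus S_0$ have fixed conjugacy classes. If the leaves form a smooth foliation, the flow stays in a leaf, and is called a \emph{subsurface deformation along $S_0$} \cite[Theorems 7.2 and 7.5]{CFW}. They verify the smoothness hypothesis for the Hitchin components of three classical families of groups.

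In this article we show that the hypothesis is unnecessary. Our main result is that, for simply connected groups and regular or holomorphic Hamiltonians, invariant multi-functions account for \emph{all} Hamiltonian subsurface deformations. The precise statements follow.

\subsection{Subsurface deformations without smoothness}
Let $\Sigma\subset S$ be a subsurface with essential boundary, possibly disconnected. Let $\Sigma'$ be the closure of its complement, and $\Gamma_1,\dots,\Gamma_m<\pi$ the fundamental groups of the components of $\Sigma'$. A function is \emph{supported on $\Sigma$} if it is induced by an invariant multi-function of curves in $\Sigma$ (Definition \ref{def:supported}). For connected $\Sigma$ these are the functions $f_{\ub\alpha}$ with $\ub\alpha\in\pi_1(\Sigma)^k$.

\begin{thmA}[Theorem \ref{thm:flow}]\label{A}
Let $\varphi$ be supported on $\Sigma$. Every Hamiltonian flow line of $\varphi$ in $\X$ is a subsurface deformation along $\Sigma$. It is covered by a path of representations $\rho_t$ with
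\[
\rho_t|_{\Gamma_i}=g_i^t\,\rho_0|_{\Gamma_i}\,(g_i^t)^{-1},\qquad \dot g_i^t(g_i^t)^{-1}=W_i(\rho_t),\qquad g_i^0=e,
\]
where $W_i$ is an explicit finite sum of translates of the variation functions. The equation defining $\rho_t$ also has solutions through the singular points of $\Hom(\pi,G)$, and the same conclusion holds for them.
\end{thmA}

The paths $g_i^t$ appear in \cite[Corollary 7.6]{CFW} for fully separating spheres, and the introduction of that paper asks how they are related to the variation functions. Theorem \ref{A} gives a differential equation for them. Its proof is short: the coboundaries found in \cite[Proposition 7.7]{CFW} have primitives that are continuous in $\rho$, so they can be integrated. This is close in spirit to the conservation of group-valued moment maps \cite{AMM}, \cite[Section 6]{Me}.

\subsection{The converse}
For a complex group $G$, let $\Alg(\Sigma)$ be the algebra of functions induced by regular invariant multi-functions of curves in $\Sigma$.

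\begin{thmA}[Theorem \ref{thm:converse}]\label{B}
Let $G$ be a simply connected complex semisimple group, and let $\varphi$ be a conjugation invariant regular (respectively holomorphic) function on $\Hom(\pi,G)$. The following are equivalent.
\begin{enumerate}
\item $\varphi$ is induced by an everywhere defined regular (respectively holomorphic) invariant multi-function of curves in $\Sigma$.
\item Every Hamiltonian flow line of $\varphi$ is a subsurface deformation along $\Sigma$.
\item The Hamiltonian vector field of $\varphi$ is an infinitesimal subsurface deformation along $\Sigma$ on some nonempty open subset of $\X$.
\item $\varphi$ Poisson commutes with $\Alg(\Sigma')$.
\end{enumerate}
\end{thmA}

\begin{corA}[Corollary \ref{cor:centralizer}]\label{C}
For such $G$, the algebras $\Alg(\Sigma)$ and $\Alg(\Sigma')$ are each other's Poisson centralizers in $\C[\Hom(\pi,G)]^G$.
\end{corA}

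The converse passes to polynomial Hamiltonians for every real form of $G$, such as $\SL(d,\R)$, $\mathsf{Sp}(2d,\R)$ and $\mathsf{SU}(p,q)$ (Corollary \ref{cor:real}). Theorem \ref{B} fails for every connected complex semisimple group that is not simply connected (Remark \ref{rem:sharp}). We make no claim about the converse for Hamiltonians that are merely smooth.

The closest earlier result we know is due to Arthamonov and Reshetikhin \cite{AR}. For a multicurve in a surface with boundary, they show that the algebras of the multicurve and of its complement commute and satisfy the dimension identity of a superintegrable system. A dimension identity can determine a centralizer only up to algebraic extension. Likewise, duality shows only that a function satisfying (2) is locally constant on the general fibres of the map that restricts a representation to $\Sigma$. Most of our work goes into global properties of this map. We prove that its general fibre is irreducible, that the closure of its image is normal, and that it has local sections outside codimension two.

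\subsection{Long-time existence on Hitchin components}
For curves with self-intersections, existence of the flow for all time is shown in \cite[Section 8]{CFW} for powers of simple curves, and for the trace of a figure eight curve when $G=\SL(2,\R)$. Camacho-Cadena \cite{Ca} later proved periodicity for filling curves in two-dimensional Teichm\"uller spaces, and for certain curves on a pair of pants when $G=\SL(3,\R)$. Our last result applies to every curve on $S$ and every $d$. On the Hitchin component $\Hit$ of $\SL(d,\R)$, let $L^k_\gamma$ be the logarithm of the product of the $k$ largest moduli of eigenvalues of $\rho(\gamma)$. Write $i(\cdot,\cdot)$ for the geometric intersection number.

\begin{thmA}[Theorem \ref{thm:complete}]\label{D}
For all nontrivial $\gamma,\delta\in\pi$ and all $1\le k,l<d$,
\[
|\{L^k_\gamma,L^l_\delta\}|\le \tfrac d4\, i(\gamma,\delta)\qquad\text{on }\Hit .
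\]
The Hamiltonian flow of $\tr_\gamma$, and that of any finite linear combination of the functions $L^k_\gamma$ with varying $k$ and $\gamma$, is defined on $\Hit$ for all time. Along these flows every $L^l_\delta$ changes at a bounded rate.
\end{thmA}

For $d=2$ the inequality follows from Wolpert's cosine formula \cite{Wo}, which Labourie extended to Hitchin representations \cite{La18} (see also \cite{Br}). For $k=l=1$ the terms of that formula are controlled by the positivity of a cross ratio \cite{MZ}, a fact that Bridgeman and Labourie use to prove convexity of length functions \cite{BL}. We bound the terms for all $k$ and $l$ by total positivity.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} fixes notation and lists the facts we use about algebraic groups. Theorem \ref{A} is proved in Section \ref{sec:flow}. In Section \ref{sec:converse} we deduce Theorem \ref{B} from Proposition \ref{prop:restriction} on the restriction map, which is proved in Section \ref{sec:restriction}. Section \ref{sec:hitchin} contains Theorem \ref{D} and can be read independently of Sections \ref{sec:converse} and \ref{sec:restriction}.

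\section{Preliminaries}\label{sec:prelim}

\subsection{Character varieties and the symplectic form}
We follow the conventions of \cite[Section 2]{CFW}. The group $\pi$ acts by deck transformations on the universal cover $\tilde S$. The Lie algebra $\gfr$ of $G$ carries a nondegenerate invariant symmetric form $\B$. Let $\Reps$ be the set of representations whose centralizer is the center $Z(G)$ and whose image lies in no proper parabolic subgroup. It is a principal $G/Z(G)$-bundle over the manifold $\X$.

The velocity of a path $\rho_t$ is the cocycle $\gamma\mapsto\dot\rho_t(\gamma)\rho_t(\gamma)^{-1}$. This identifies the tangent space of $\X$ at $[\rho]$ with $H^1(S,\gfr_{\Ad\rho})$. The symplectic form $\omega$ is the cup product paired by $\B$. Hamiltonian vector fields and brackets are defined by $d\varphi=\omega(\cdot,\Hm\varphi)$ and $\{\psi,\varphi\}=d\psi(\Hm\varphi)$. A \emph{flow line} is any integral curve of $\Hm\varphi$.

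For complex $G$ and holomorphic $\varphi$ we take $\B$ complex bilinear. Then $\Hm\varphi$ is also the Hamiltonian vector field of $\operatorname{Re}\varphi$ with respect to $\operatorname{Re}\B$, so statements about real Hamiltonians apply to it.

\subsection{Subsurfaces}
A \emph{subsurface} is a compact two-dimensional submanifold $\Sigma\subset S$ with nonempty boundary, none of whose boundary curves is null-homotopic. We keep the notation $\Sigma'$ and $\Gamma_1,\dots,\Gamma_m$ of the introduction. Each $\Gamma_i$ is the stabilizer of a component of the preimage of $\Sigma'$ in $\tilde S$.

A path $\rho_t$ is a \emph{subsurface deformation along $\Sigma$} if the conjugacy class of each $\rho_t|_{\Gamma_i}$ is constant. A class in $H^1(S,\gfr_{\Ad\rho})$ is an \emph{infinitesimal subsurface deformation along $\Sigma$} if it restricts to zero on $\Sigma'$. For connected $\Sigma$ these are the notions of \cite[Sections 6.5 and 7]{CFW}.

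\begin{definition}\label{def:supported}
A function $\varphi$ is \emph{supported on $\Sigma$} if
\[
\varphi(\rho)=f\big(\rho(\ub\alpha^1),\dots,\rho(\ub\alpha^s)\big),
\]
where each tuple $\ub\alpha^j\in\pi^{k_j}$ lies in the fundamental group of a component of $\Sigma$, and $f$ is a $C^1$ function on $G^{k_1}\times\dots\times G^{k_s}$ that is invariant under conjugating each of the $s$ blocks separately. We allow $f$ to be defined only on an invariant open subset, and then work where $\varphi$ is defined.
\end{definition}

For complex $G$, the algebra $\Alg(\Sigma)$ consists of the functions of this form with $f$ complex valued, regular and everywhere defined.

\begin{lemma}\label{lem:orth}
If $a,b\in H^1(S,\gfr_{\Ad\rho})$ restrict to zero on $\Sigma$ and on $\Sigma'$ respectively, then $\omega(a,b)=0$.
\end{lemma}
\begin{proof}
The classes lift to the cohomology of the pairs $(S,\Sigma)$ and $(S,\Sigma')$. So their cup product comes from $H^2(S,\Sigma\cup\Sigma')=0$.
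\end{proof}

\subsection{Simply connected groups}\label{sec:facts}
Here, and in Sections \ref{sec:converse} and \ref{sec:restriction}, $G$ is a connected, simply connected complex semisimple group of rank $r$. Fix a maximal torus $T$ and opposite maximal unipotent subgroups $U^\pm$ normalized by $T$. Let $\chi\colon G\to\A:=\C^r$ be given by the fundamental characters. An element is \emph{regular} if its centralizer has dimension $r$. Representation varieties carry their reduced structure, irreducible sets are nonempty, and \emph{general} means ``in a nonempty Zariski open subset''. We use the following known facts.

\begin{enumerate}
\item[(F1)] (Steinberg \cite{St}) Every fibre of $\chi$ is irreducible of codimension $r$ and meets $T$. Its regular elements form one conjugacy class, whose complement in the fibre has codimension at least two. The map $\chi$ is a submersion at regular elements. The fibre through a regular element of $T$ is a single conjugacy class, isomorphic to $G/T$, and the general fibre is of this kind.
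\item[(F2)] (Li \cite{Li}) The variety $\Hom(\pi,G)$ is irreducible, in every genus at least two.
\item[(F3)] (Johnson--Millson \cite[Section 1]{JM}) A representation of a finitely generated group has closed orbit and finite centralizer if and only if its image lies in no proper parabolic subgroup. Such representations are called \emph{stable}. They form a Zariski open set, and so does $\Reps$.
\item[(F4)] (Ellers--Gordeev, see \cite{CEG}) If $G$ is simple and $t\in T$, then every noncentral element of $G$ is conjugate into $U^-tU^+$. In particular $\chi(U^-tU^+)=\A$.
\item[(F5)] If $G$ is simple, every nonzero adjoint orbit has dimension at least $2r$.
\end{enumerate}
For (F5), the orbit of a highest root vector has dimension $2h^\vee-2$, where $h^\vee\ge r+1$ is the dual Coxeter number \cite{Wa}. This orbit lies in the closure of $\C^*\Ad_G(X)$ for every $X\ne0$, and orbit dimension is lower semicontinuous.

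\section{Integrating infinitesimal subsurface deformations}\label{sec:flow}

In this section $G$ is any reductive group and $\varphi$ is as in Definition \ref{def:supported}. We first choose a cocycle representing $\Hm\varphi$, and then integrate it.

\subsection{The intersection cocycle}
List the entries of all the tuples as $\alpha_1,\dots,\alpha_k$. The \emph{variation functions} $F_a(\rho)\in\gfr$ are defined by
\[
\B(F_a(\rho),X)=\frac d{dt}\Big|_{t=0}f\big(\rho(\alpha_1),\dots,\exp(tX)\rho(\alpha_a),\dots,\rho(\alpha_k)\big),\qquad X\in\gfr.
\]
They are continuous and $G$-equivariant in $\rho$. Differentiating the invariance of $f$ in one block gives
\begin{equation}\label{eq:cycle}
\sum_{a\text{ in the block}}\big(\Ad_{\rho(\alpha_a)^{-1}}F_a(\rho)-F_a(\rho)\big)=0 .
\end{equation}

Each tuple stabilizes a component of the preimage of $\Sigma$ in $\tilde S$. In the interior of that component choose a point $p$ and, for each entry $\alpha_a$ of the tuple, a smooth path $\sigma_a$ from $p$ to $\alpha_ap$. By \eqref{eq:cycle}, the locally finite $\gfr$-valued chain
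\[
Z_\rho=\sum_{a=1}^k\sum_{\eta\in\pi}\eta\sigma_a\otimes\Ad_{\rho(\eta)}F_a(\rho)
\]
is a cycle. For $x,y\in\tilde S$ off the paths $\eta\sigma_a$, choose a path $\tau$ from $x$ to $y$ in general position and put
\begin{equation}\label{eq:W}
W_\rho(x,y)=\sum_{a=1}^k\sum_{\eta\in\pi}\iota(\tau,\eta\sigma_a)\,\Ad_{\rho(\eta)}F_a(\rho),
\end{equation}
where $\iota$ is the algebraic intersection number. The sum is finite and continuous in $\rho$. It is independent of $\tau$, because $Z_\rho$ is a cycle and $\tilde S$ is simply connected. Hence
\begin{equation}\label{eq:Wrules}
W_\rho(x,z)=W_\rho(x,y)+W_\rho(y,z),\qquad W_\rho(\gamma x,\gamma y)=\Ad_{\rho(\gamma)}W_\rho(x,y).
\end{equation}
Fix a point $x_0$ off the paths. Then $u_\rho(\gamma):=W_\rho(x_0,\gamma x_0)$ is a cocycle, and $u_{g\rho g^{-1}}=\Ad_gu_\rho$.

By construction $u_\rho$ is Poincar\'e dual to the twisted cycle $\sum_a\alpha_a\otimes F_a(\rho)$ on $S$. (We fix the sign of $\iota$ to match the sign convention for duality.) For $\rho\in\Reps$ and a single block, this cycle is dual to $\Hm\varphi([\rho])$ by \cite[Proposition 4.2]{CFW}, which extends \cite[Proposition 3.7]{Go86}. For several blocks, $d\varphi$ is the sum of the differentials obtained by freezing all blocks but one. So in all cases
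\begin{equation}\label{eq:ham}
[u_\rho]=\Hm\varphi([\rho])\qquad\text{for }\rho\in\Reps .
\end{equation}

\subsection{The conjugating paths}
Choose $x_i$ in the component of the preimage of $\Sigma'$ corresponding to $\Gamma_i$, and set $W_i(\rho)=W_\rho(x_0,x_i)$. Consider the following equation for a $C^1$ path in $\Hom(\pi,G)$:
\begin{equation}\label{eq:ode}
\dot\rho_t(\gamma)\rho_t(\gamma)^{-1}=u_{\rho_t}(\gamma)\qquad\text{for all }\gamma\in\pi .
\end{equation}

\begin{theorem}\label{thm:flow}
Let $\varphi$ be supported on $\Sigma$.
\begin{enumerate}
\item Every flow line of $\Hm\varphi$ in $\X$ is covered by a solution of \eqref{eq:ode}.
\item Every representation in the domain of $\varphi$ is the initial value of a solution of \eqref{eq:ode}. The solution is unique if $f$ is $C^2$.
\item Let $\rho_t$ be a solution, and define $g_i^t\in G$ by $\dot g_i^t(g_i^t)^{-1}=W_i(\rho_t)$ and $g_i^0=e$. Then $\rho_t(\gamma)=g_i^t\rho_0(\gamma)(g_i^t)^{-1}$ for all $\gamma\in\Gamma_i$, as long as $\rho_t$ is defined.
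\end{enumerate}
In particular, every flow line of $\Hm\varphi$ is a subsurface deformation along $\Sigma$.
\end{theorem}

\begin{proof}
Recall that a continuous path in $\gfr$ is the left, and also the right, logarithmic derivative of a path in $G$ defined on the same interval.

(1) Lift the flow line to a $C^1$ path $\varrho_t$ in $\Reps$. By \eqref{eq:ham}, its velocity is $\gamma\mapsto u_{\varrho_t}(\gamma)+X_t-\Ad_{\varrho_t(\gamma)}X_t$ for some $X_t\in\gfr$. Take $X_t$ in a fixed complement of the Lie algebra of $Z(G)$. The coboundary map is injective on this complement and varies continuously with $t$, so $X_t$ is continuous. If $k_t^{-1}\dot k_t=-X_t$, then $\rho_t=k_t\varrho_tk_t^{-1}$ has velocity $\Ad_{k_t}u_{\varrho_t}=u_{\rho_t}$.

(2) Remove from $S$ a small open disc whose closure misses the projections of the $\sigma_a$ and whose boundary contains the projection of $x_0$. The fundamental group $\pi^*$ of the remaining surface is free, and $\pi$ is its quotient by the boundary loop $\partial$. Carry out the construction of $u$ in the universal cover of this surface, using the same projected loops. This gives a continuous vector field on an open subset of the manifold $\Hom(\pi^*,G)$, which agrees with $u_\rho$ at representations of $\pi$. It has integral curves by Peano's theorem, and it is $C^1$ if $f$ is $C^2$. Since $\partial$ crosses none of the loops, $u_\rho(\partial)=0$ for every representation $\rho$ of $\pi^*$ in the domain. So $\rho_t(\partial)$ is constant along integral curves, and those starting in $\Hom(\pi,G)$ remain there.

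(3) For $\gamma\in\Gamma_i$, the points $x_i$ and $\gamma x_i$ are joined by a path in the preimage of $\Sigma'$. Thus $W_\rho(x_i,\gamma x_i)=0$, and \eqref{eq:Wrules} gives
\[
u_\rho(\gamma)=W_\rho(x_0,x_i)+W_\rho(\gamma x_i,\gamma x_0)=W_i(\rho)-\Ad_{\rho(\gamma)}W_i(\rho).
\]
The right logarithmic derivative of $(g_i^t)^{-1}\rho_t(\gamma)g_i^t$ is therefore
\[
\Ad_{(g_i^t)^{-1}}\big(-W_i(\rho_t)+u_{\rho_t}(\gamma)+\Ad_{\rho_t(\gamma)}W_i(\rho_t)\big)=0 .\qedhere
\]
\end{proof}

\begin{remark}
Tangency alone would not suffice, which is why the continuity of $W_i$ matters. The path $t\mapsto\left(\begin{smallmatrix}1&t^2\\0&1\end{smallmatrix}\right)$ is tangent at every time to the conjugacy class through it, but it does not stay in one class.
\end{remark}

\section{Functions that generate subsurface deformations}\label{sec:converse}

We return to the groups of Section \ref{sec:facts}. The goal of this section is the following theorem.

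\begin{theorem}\label{thm:converse}
Let $G$ be a simply connected complex semisimple group, $\Sigma$ a subsurface, and $\varphi$ an invariant regular (respectively holomorphic) function on $\Hom(\pi,G)$. The following are equivalent.
\begin{enumerate}
\item $\varphi$ is supported on $\Sigma$, with $f$ everywhere defined and regular (respectively holomorphic).
\item Every flow line of $\Hm\varphi$ is a subsurface deformation along $\Sigma$.
\item $\Hm\varphi$ is an infinitesimal subsurface deformation along $\Sigma$ on a nonempty subset of $\X$ that is open in the classical topology.
\item $\{\psi,\varphi\}=0$ for all $\psi\in\Alg(\Sigma')$.
\end{enumerate}
\end{theorem}

For connected $\Sigma$, condition (1) says that $\varphi=f_{\ub\alpha}$, where $\ub\alpha$ is any tuple generating $\pi_1(\Sigma)$.

\subsection{Cutting the surface}\label{sec:cut}
Let $C$ be a multicurve with one curve in each isotopy class occurring in $\partial\Sigma$, and orient its curves. Cutting $S$ along $C$ gives pieces $P_1,\dots,P_N$ of negative Euler characteristic. They correspond to the components of $\Sigma$ and $\Sigma'$ that are not annuli. The remaining components are annuli parallel to curves of $C$. Let $J\subset\{1,\dots,N\}$ index the pieces that belong to $\Sigma$. It may be empty or everything.

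Put $R_j=\Hom(\pi_1(P_j),G)$. If $P_j$ has $n_j$ boundary curves, let $\chi_j\colon R_j\to\A^{n_j}$ record the values of $\chi$ on them. For $x\in\A^C$, let $x_j\in\A^{n_j}$ list the coordinates of $x$ at these curves. A coordinate is repeated when $P_j$ lies on both sides of a curve.

Each $c\in C$ has two copies $c^\pm$ in the boundaries of the pieces, which we represent by based loops. Write $\rho(c^\pm)$ for their holonomies under a family $(\rho_j)_j$, and define
\[
\hat R=\Big\{\big((\rho_j)_j,(h_c)_c\big)\in\prod_{j=1}^NR_j\times G^C\ :\ h_c\,\rho(c^+)\,h_c^{-1}=\rho(c^-)\text{ for all }c\in C\Big\}.
\]
By van Kampen's theorem, $\hat R$ is the variety of representations of the fundamental groupoid of $S$ with one base point in each piece. A maximal tree in the dual graph gives an isomorphism $\hat R\cong\Hom(\pi,G)\times G^{N-1}$. In particular $\hat R$ is irreducible, by (F2). Write $z\mapsto\rho_z$ for the projection to $\Hom(\pi,G)$. The restriction of $\rho_z$ to $P_j$ is conjugate to $\rho_j$ by an element depending regularly on $z$. The group $G^N$ acts on $\hat R$ by changing the frames at the base points, and this preserves the conjugacy class of $\rho_z$.

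Let $E=\prod_{j\in J}R_j\times\A^C$ and
\begin{equation}\label{eq:Y}
Y=\big\{\big((\rho_j)_{j\in J},x\big)\in E\ :\ \chi_j(\rho_j)=x_j\text{ for all }j\in J\big\}.
\end{equation}
The \emph{restriction map} $q\colon\hat R\to Y$ keeps the $\rho_j$ with $j\in J$ and the values $x_c=\chi(\rho(c^\pm))$.

\begin{proposition}\label{prop:restriction}
\leavevmode
\begin{enumerate}
\item[(a)] $Y$ is an irreducible normal variety.
\item[(b)] There is a smooth Zariski open subset $Y^*\subset Y$, with complement of codimension at least two, such that $q$ has a holomorphic section near each point of $Y^*$.
\item[(c)] The general fibre of $q$ is irreducible.
\end{enumerate}
\end{proposition}

We postpone the proof to Section \ref{sec:restriction} and first derive the theorem.

\subsection{Proof of Theorem \ref{thm:converse} assuming Proposition \ref{prop:restriction}}
Theorem \ref{thm:flow} gives (1)$\Rightarrow$(2). Differentiation gives (2)$\Rightarrow$(3), since conjugation orbits are submanifolds. If (3) holds and $\psi\in\Alg(\Sigma')$, then the holomorphic function $\{\psi,\varphi\}=d\psi(\Hm\varphi)$ vanishes on an open set. The manifold $\X$ is connected by (F2) and (F3), so (4) follows. Now assume (4). We prove (1) in three steps.

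\smallskip
\noindent\textbf{Step 1: $\Hm\varphi$ restricts to zero on $\Sigma'$ at a general point.}
Let $\mathscr U\subset\Reps$ be the Zariski open set of representations that are stable on every $P_j$ and regular semisimple on every curve of $C$. To see that it is nonempty, compose a Fuchsian representation into $\SL(2,\R)$ with a principal homomorphism $\SL(2,\C)\to G$. Hyperbolic elements become regular semisimple, and each $\pi_1(P_j)$ has Zariski dense image in the principal subgroup. That subgroup has centralizer $Z(G)$ and lies in no proper parabolic subgroup \cite{Ko}.

Let $\rho\in\mathscr U$. The fibre of $\Hom(\Gamma_i,G)\to\Hom(\Gamma_i,G)/\!/G$ through $\rho|_{\Gamma_i}$ is a single orbit. For an annulus this is (F1). In the other cases it holds because the orbit is closed and of maximal dimension. By (4), all invariant regular functions on $\Hom(\Gamma_i,G)$ are constant along the flow line through $[\rho]$. So the restriction to $\Gamma_i$ stays in this orbit, and $\Hm\varphi([\rho])$ restricts to zero on $\Sigma'$.

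\smallskip
\noindent\textbf{Step 2: $\hat\varphi(z):=\varphi(\rho_z)$ is constant on the general fibre of $q$.}
Let $\hat{\mathscr U}\subset\hat R$ be the preimage of $\mathscr U$. The map $q$ is dominant by (b). So by (c) there is a dense Zariski open $Y'\subset Y^*$ over which the fibres of $q$ are irreducible and meet $\hat{\mathscr U}$.

A tangent vector to such a fibre at $z\in\hat{\mathscr U}$ defines a class $a\in H^1(S,\gfr_{\Ad\rho_z})$. This class restricts to zero on $P_j$ for $j\in J$, because $\rho_j$ is constant on the fibre. It restricts to zero on each $c\in C$, because by (F1) the kernel of $d\chi$ at a regular element is the tangent space to the conjugacy class. Hence $a$ restricts to zero on $\Sigma$. Step 1 and Lemma \ref{lem:orth} give $d\varphi(a)=\omega(a,\Hm\varphi)=0$. The smooth points of the fibre that lie in $\hat{\mathscr U}$ form a connected dense subset of it. So $\hat\varphi$ is constant on the fibre.

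\smallskip
\noindent\textbf{Step 3: descent.}
Compose $\hat\varphi$ with the local sections given by (b). By Step 2 any two of the resulting holomorphic functions agree at the points of $Y'$ in their common domain, hence on the whole common domain. They define a holomorphic function $h$ on $Y^*$ with $\hat\varphi=h\circ q$ over $Y'$. Since $Y$ is normal and $Y\smallsetminus Y^*$ has codimension at least two, $h$ extends holomorphically to $Y$. Since $\hat R$ is irreducible, $\hat\varphi=h\circ q$ everywhere. By Cartan's Theorem B, $h$ extends from $Y$ to the Stein manifold $E$.

If $\varphi$ is regular, the graph of $h$ over $Y'$ is the image of $q^{-1}(Y')$ under $(q,\hat\varphi)$. It is constructible, so $h$ is a rational function. Being holomorphic on the smooth variety $Y^*$, it is regular there. It then extends to a regular function on $Y$ by normality, and to $E$ because $Y$ is closed in the affine variety $E$.

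In either case $h|_Y$ is invariant under $G^J$, because $q$ is dominant and equivariant and $\hat\varphi$ is invariant. Averaging over a maximal compact subgroup of $G^J$ makes $h$ invariant under $G^J$ on all of $E$. This does not change $h|_Y$, and $h$ remains regular or holomorphic. We conclude that
\[
\varphi(\rho)=h\Big(\big(\rho|_{\pi_1(P_j)}\big)_{j\in J},\ \big(\chi(\rho(c))\big)_{c\in C}\Big).
\]
Every curve of $C$ is homotopic into $\Sigma$, so this is (1). \qed

\subsection{Centralizers and real forms}

\begin{corollary}\label{cor:centralizer}
The Poisson centralizer of $\Alg(\Sigma')$ in $\C[\Hom(\pi,G)]^G$ is $\Alg(\Sigma)$, and that of $\Alg(\Sigma)$ is $\Alg(\Sigma')$.
\end{corollary}
\begin{proof}
Apply the equivalence of (1) and (4) to $\Sigma$ and to $\Sigma'$.
\end{proof}

\begin{corollary}\label{cor:real}
Let $G_\R$ be a real form of $G$ and $\varphi$ an invariant real polynomial function on $\Hom(\pi,G_\R)$. Suppose that $\Hm\varphi$ is an infinitesimal subsurface deformation along $\Sigma$ on some nonempty open subset of $\mathscr X(\pi,G_\R)$. Then $\varphi$ is supported on $\Sigma$, with $f$ a real polynomial.
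\end{corollary}
\begin{proof}
Representations with finite centralizer are smooth points of $\Hom(\pi,G)$ \cite{Go84}. So the given open set lifts to an open set of smooth real points, which is Zariski dense by (F2). Hence $\varphi$ has a unique regular extension to $\Hom(\pi,G)$. It is invariant under $G_\R$, and therefore under $G$. Complexify $\B$. For $\psi\in\Alg(\Sigma')$ the bracket $\{\psi,\varphi\}$ is regular on $\Reps$, by the product formula \cite[Theorem 4.1]{CFW}, and it vanishes on a Zariski dense set. Thus (4) holds. Take the real part of the resulting $f$ on real points.
\end{proof}

\begin{remark}\label{rem:sharp}
Theorem \ref{thm:converse} fails for $G/K$ whenever $K$ is a nontrivial central subgroup. Let $a_1,b_1,a_2,b_2,\dots$ be standard generators of $\pi$, and let $\Sigma$ be an annulus around $a_1$. The indicator function of the representations that lift to $G$ is regular and locally constant, so its flow is trivial. Every element of $K$ is a commutator in $G$, since $t\mapsto t\,w(t^{-1})$ maps $T$ onto itself for a Coxeter element $w$. So there is a representation into $G/K$ that does not lift and is trivial on all generators except $a_2$ and $b_2$. It agrees with the trivial representation on $\Sigma$, and hence the indicator function is not supported on $\Sigma$.
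\end{remark}

\section{The geometry of the restriction map}\label{sec:restriction}

This section proves Proposition \ref{prop:restriction}. The group $G$ is the product of its simple factors, and $\hat R$, $Y$ and $q$ split accordingly. All three assertions are preserved by products, so \emph{we assume that $G$ is simple}. Inversion in $G$ permutes the coordinates of $\chi$, so we may reverse the orientation of a boundary curve when convenient.

\subsection{A single piece}
Let $-e_j$ be the Euler characteristic of $P_j$. Then $R_j\cong G^{e_j+1}$ and $n_j\le e_j+2\le3e_j$. Put $d_j=\dim R_j-n_jr$. Let $B_j\subset R_j$ be the closed set of representations that fix a nonzero vector of $\gfr$. Let $R_j^\circ\subset R_j\smallsetminus B_j$ be the open subset on which all boundary holonomies are regular.

\begin{lemma}\label{lem:piece}
\leavevmode
\begin{enumerate}
\item $\dim B_j\le\dim R_j-2e_jr$.
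\item Each fibre of $\chi_j$ meets $R_j\smallsetminus B_j$ in dimension at most $d_j$, and meets $R_j\smallsetminus(B_j\cup R_j^\circ)$ in dimension at most $d_j-2$. On $R_j^\circ$ the map $\chi_j$ is a submersion.
\item $\chi_j$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Jordan decomposition and the finiteness of the number of nilpotent orbits, the centralizers of nonzero vectors of $\gfr$ fall into finitely many conjugacy classes. For such a centralizer $Z$, the representations conjugate into $Z$ form a set of dimension at most
\[
\dim G/Z+(e_j+1)\dim Z=\dim R_j-e_j\dim G/Z .
\]
Now apply (F5).

(2) Let $c_1,\dots,c_{n_j}$ be the boundary loops, and define
\begin{equation}\label{eq:mu}
\mu\colon R_j\times G^{n_j}\to G^{n_j},\qquad \mu\big(\rho,(g_i)_i\big)=\big(g_i\rho(c_i)g_i^{-1}\big)_i .
\end{equation}
With coefficients in $\gfr_{\Ad\rho}$, the cokernel of $d\mu$ is isomorphic to that of $H^1(P_j)\to H^1(\partial P_j)$. The latter embeds in $H^2(P_j,\partial P_j)\cong H^0(P_j)^*$, which vanishes for $\rho\notin B_j$. So $\mu$ is a submersion on $(R_j\smallsetminus B_j)\times G^{n_j}$. Applying $\chi$ to each coordinate of $\mu(\rho,g)$ gives $\chi_j(\rho)$. The assertions follow from (F1), since taking preimages under a submersion does not decrease codimension.

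(3) For a pair of pants the map is $(a,b)\mapsto(\chi(a),\chi(b),\chi(ab))$. Given $(y_1,y_2,y_3)\in\A^3$, choose $t_1,t_2\in T$ with $\chi(t_i)=y_i$. By (F4) there are $v\in U^-$ and $u\in U^+$ with $\chi(vt_1t_2u)=y_3$. Take $a=vt_1$ and $b=t_2u$. In general, cut $P_j$ into pairs of pants and prescribe general values of $\chi$ on the new curves. The holonomies on the two sides of a new curve are then conjugate by (F1), so the representations of the pants can be glued.
\end{proof}

\subsection{Normality and local sections}
The next lemma holds for any subset $J\subset\{1,\dots,N\}$, with $Y$ defined by \eqref{eq:Y}. Let $Y^\circ\subset Y$ be the open set where $\rho_j\in R_j^\circ$ for all $j\in J$, and put $D=r|C|+\sum_{j\in J}d_j$.

\begin{lemma}\label{lem:count}
$Y$ is normal of pure dimension $D$, and $\dim(Y\smallsetminus Y^\circ)\le D-2$. The set $Y^\circ$ is smooth, and its projection to $\A^C$ is a submersion.
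\end{lemma}

\begin{proof}
The set $Y$ is cut out of the smooth variety $E$ by $\dim E-D$ equations, so all its components have dimension at least $D$. By Lemma \ref{lem:piece}(2), the equations have independent differentials along $Y^\circ$, and $Y^\circ\to\A^C$ is a submersion. It suffices to prove that $\dim(Y\smallsetminus Y^\circ)\le D-2$. The equations then define a complete intersection which is smooth outside codimension two, and this is reduced and normal by Serre's criterion.

For $I\subset J$, let $Y_I\subset Y$ be the set where $\rho_j\in B_j$ exactly for $j\in I$. Projecting to $\A^C$ and using Lemma \ref{lem:piece}(2) gives $\dim(Y_\emptyset\smallsetminus Y^\circ)\le D-2$.

Let $I\neq\emptyset$. Put $e=\sum_{j\in I}e_j$ and $n=\sum_{j\in I}n_j$, and let $l$ be the number of curves of $C$ both of whose sides lie in pieces indexed by $I$. The family $(\rho_j)_{j\in I}$ determines $x_c$ for $n-l$ curves. Once the other coordinates of $x$ are chosen, each remaining $\rho_j$ varies in dimension at most $d_j$. By Lemma \ref{lem:piece}(1),
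\begin{equation}\label{eq:count}
\dim Y_I\le\sum_{j\in I}(d_j+n_jr-2e_jr)+(|C|-n+l)r+\sum_{j\in J\smallsetminus I}d_j=D-(2e-l)r .
\end{equation}
Since $2l\le n\le3e$, the integer $2e-l$ is at least $e/2>0$. So \eqref{eq:count} is enough unless $r=1$ and $2e-l=1$.

In that case $G=\SL(2,\C)$, and $(e,l)$ is $(1,1)$ or $(2,3)$. As $n\ge2l$, the pieces indexed by $I$ are one pair of pants or two. Centralizers of nonzero vectors of $\gfr$ are abelian, so each $B_j$ with $j\in I$ lies in the variety of commuting pairs. That variety is irreducible of dimension $4$ \cite{Ri}, which is the bound for $\dim B_j$ used in \eqref{eq:count}. Since $l\ge1$, the family $(\rho_j)_{j\in I}$ must also satisfy an equation $\tr\,\rho(c^+)=\tr\,\rho(c^-)$ between two distinct boundary curves. This equation fails for suitable diagonal representations. So it lowers the bound \eqref{eq:count} by one, to $D-2$.
\end{proof}

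\begin{proof}[Proof of Proposition \ref{prop:restriction}(a) and (b)]
Let $\Omega\subset\A^C$ be the Zariski open set of those $x$ with $x_j\in\chi_j(R_j^\circ)$ for all $j=1,\dots,N$. We claim that its complement has codimension at least two.

Let $Y_{\rm all}$ be the variety \eqref{eq:Y} formed with all $N$ pieces. Then $\Omega$ is the image of $Y^\circ_{\rm all}$, and $Y_{\rm all}\to\A^C$ is onto by Lemma \ref{lem:piece}(3). The preimage of a hypersurface of $\A^C$ is therefore the nonempty zero set of one function on $Y_{\rm all}$. It has codimension at most one, so it meets $Y_{\rm all}^\circ$ by Lemma \ref{lem:count}. Thus every hypersurface meets $\Omega$, which proves the claim.

Let $Y^*\subset Y^\circ$ be the preimage of $\Omega$. By the claim and Lemma \ref{lem:count}, it is smooth and its complement in $Y$ has codimension at least two. Near a point of $Y^*$, local sections of the submersions $\chi_j|_{R_j^\circ}$ provide holomorphically varying $\rho_j\in R_j^\circ$ with $\chi_j(\rho_j)=x_j$, for each $j\notin J$. For every $c\in C$ the elements $\rho(c^+)$ and $\rho(c^-)$ are then regular and have the same image under $\chi$. By (F1), the map
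\[
G\times G_{\rm reg}\to\{(a,b)\in G_{\rm reg}^2:\chi(a)=\chi(b)\},\qquad(h,a)\mapsto(a,hah^{-1}),
\]
is a surjective submersion. So the elements $h_c$ can also be chosen holomorphically, on a smaller neighborhood. This proves (b).

The dense subset $Y^*$ lies in the image of the irreducible variety $\hat R$, so $Y$ is irreducible. Together with Lemma \ref{lem:count} this proves (a).
\end{proof}

\subsection{Irreducibility of the general fibre}
Call a morphism of irreducible complex varieties \emph{primitive} if it is dominant and its general fibre is irreducible. For a dominant morphism this is equivalent to the function field of the target being algebraically closed in that of the source. Hence a composition of primitive maps is primitive. Also, if $\theta$ is dominant and $\kappa\circ\theta$ is primitive, then $\kappa$ is primitive.

We begin with a pair of pants. The second assertion below is needed when two of its boundary curves are glued to each other.

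\begin{lemma}\label{lem:pants}
Let $\chi_P\colon G^2\to\A^3$ be the map $(a,b)\mapsto(\chi(a),\chi(b),\chi(ab))$. Its fibre is irreducible over a general point of $\A^3$, and also over a general point of the linear subspace $\Lambda=\{(\chi(t),\chi(t^{-1}),y):t\in T,\ y\in\A\}$.
\end{lemma}

\begin{proof}
Let $\mu\colon M=G^2\times G^3\to G^3$ be the map \eqref{eq:mu} for a pair of pants. It is dominant, since it is a submersion on a nonempty open set. Let $\hat R_2$ be the variety $\hat R$ for the genus two surface obtained by doubling the pants. The substitution $h_i=(g_i')^{-1}g_i$ identifies the fibre product $M\times_{G^3}M$ with $\hat R_2\times G^3$. So this fibre product is irreducible by (F2).

Put $K=\C(G^3)$. The ring $\C(M)\otimes_K\C(M)$ is a localization of the coordinate ring of the fibre product, so it has no nontrivial idempotent. A finite extension $L\neq K$ of $K$ inside $\C(M)$ would give one in $L\otimes_KL$. Hence $\mu$ is primitive. The map $\chi\times\chi\times\chi$ is primitive by (F1), and its composition with $\mu$ is the projection $M\to G^2$ followed by $\chi_P$. So $\chi_P$ is primitive, which is the first assertion.

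For regular $t_1,t_2\in T$, with conjugacy classes $\mathcal O_1$ and $\mathcal O_2$, consider
\[
\kappa_{t_1,t_2}\colon \mathcal O_1\times \mathcal O_2\to\A,\qquad(a,b)\mapsto\chi(ab).
\]
Its fibres are fibres of $\chi_P$. By the first assertion it is primitive for general $(t_1,t_2)$. We show that its primitivity depends only on the product $t_1t_2$. Define
\[
\theta\colon G\times U^-\times U^+\to \mathcal O_1\times \mathcal O_2,\qquad\theta(g,v,u)=(g\,vt_1\,g^{-1},\ g\,t_2u\,g^{-1}).
\]
Since $t_1$ and $t_2$ are regular, the equations $vt_1=v't_1v'^{-1}$ and $t_2u=u't_2u'^{-1}$ define automorphisms $v\mapsto v'$ and $u\mapsto u'$ of the varieties $U^-$ and $U^+$. In these coordinates, and with $\mathcal O_i\cong G/T$, the map $\theta$ is $(g,v',u')\mapsto(gv'T,gu'T)$. It is $G$-equivariant. Its fibre over $(T,hT)$ consists of the triples with $g=sv'^{-1}$ for some $s\in T$ and $sv'^{-1}u'\in hT$. If $h$ lies in the open cell $U^-U^+T$, each $s$ determines a unique pair $(v',u')$, and the fibre is isomorphic to $T$. So $\theta$ is primitive.

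It follows that $\kappa_{t_1,t_2}$ is primitive if and only if
\[
\kappa_{t_1,t_2}\circ\theta\colon(g,v,u)\mapsto\chi(v\,t_1t_2\,u)
\]
is primitive, and this map depends only on $t_1t_2$. Hence there is a dense open $T'\subset T$ such that $\kappa_{t_1,t_2}$ is primitive for \emph{all} regular $t_1,t_2$ with $t_1t_2\in T'$.

Let $w$ be a Coxeter element of the Weyl group. It fixes no nonzero vector in the Lie algebra of $T$, so $t\mapsto t\,w(t^{-1})$ maps $T$ onto itself. For general $t$, the map $\kappa_{t,t^{-1}}=\kappa_{t,w(t^{-1})}$ is therefore primitive. So the points of $\Lambda$ over which the fibre of $\chi_P$ is irreducible are Zariski dense in $\Lambda$. They form a constructible set \cite[9.7.7]{EGA}, and hence contain a dense open subset.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:restriction}(c)]
Let $x\in\A^C$ be general. By (F1), the possible values of each $h_c$ form a coset of a maximal torus. So the fibre of $\hat R\to\A^C$ over $x$ is a locally trivial bundle with fibre $T^C$ over $\prod_{j=1}^N\chi_j^{-1}(x_j)$. Since $\hat R\cong\Hom(\pi,G)\times G^{N-1}$, the following two statements are equivalent:
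\begin{enumerate}
\item[(i)] the map $\Hom(\pi,G)\to\A^C$, $\rho\mapsto(\chi(\rho(c)))_c$, is primitive;
\item[(ii)] for general $x\in\A^C$, every $\chi_j^{-1}(x_j)$ is irreducible.
\end{enumerate}
If $C$ is a pants decomposition, (ii) holds by Lemma \ref{lem:pants}, and so (i) holds. An arbitrary $C$ is contained in a pants decomposition $C'$, and the projection $\A^{C'}\to\A^C$ is primitive. So (i) holds for $C$, and therefore (ii) does too.

For general $x$, the fibre of $q$ over any point $((\rho_j)_{j\in J},x)$ of $Y$ is a bundle with fibre $T^C$ over $\prod_{j\notin J}\chi_j^{-1}(x_j)$. It is irreducible by (ii). These points form a nonempty Zariski open subset of $Y$, because $Y\to\A^C$ is onto.
\end{proof}

\section{Complete flows on Hitchin components}\label{sec:hitchin}

In this section $G=\SL(d,\R)$ and $\B(X,X')=\tr(XX')$. A Hitchin component $\Hit$ is a component of the character variety containing the composition of a Fuchsian representation with the irreducible representation $\SL(2,\R)\to G$.

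Hitchin representations are irreducible, and for $\gamma\ne1$ the eigenvalues of $\rho(\gamma)$ are real with distinct moduli $\lambda_1>\dots>\lambda_d$ \cite{La06}. They all have the same sign, by continuity from the Fuchsian case. We put $L^k_\gamma=\log(\lambda_1\cdots\lambda_k)$. Intersection numbers are those of geodesic currents. Thus $i$ is homogeneous under taking powers, and $i(\gamma,\gamma)$ is twice the self-intersection number when $\gamma$ is not a proper power.

\begin{theorem}\label{thm:complete}
\leavevmode
\begin{enumerate}
\item For nontrivial $\gamma,\delta\in\pi$ and $1\le k,l<d$, we have $|\{L^k_\gamma,L^l_\delta\}|\le\frac d4\,i(\gamma,\delta)$ on $\Hit$.
\item Let $\gamma_1,\dots,\gamma_n\in\pi$ be nontrivial. Let $\Phi\colon\R^{n(d-1)}\to\R$ be a smooth function whose gradient is bounded on each level set, and put $\varphi=\Phi\big((L^k_{\gamma_j})_{j,k}\big)$. Then the flow of $\Hm\varphi$ on $\Hit$ is defined for all time. Along it,
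\[
|L^l_\delta(\rho_t)-L^l_\delta(\rho_0)|\le K\,|t|\sum_{j=1}^ni(\gamma_j,\delta)
\]
for all $\delta$ and $l$, where $K$ depends only on $d$, $\Phi$ and $\varphi(\rho_0)$.
\end{enumerate}
\end{theorem}

Part (2) applies to linear $\Phi$, and in particular to simple root lengths. It also applies to $\tr_\gamma=\pm\sum_{k=1}^d\exp(L^k_\gamma-L^{k-1}_\gamma)$, where $L_\gamma^0=L_\gamma^d=0$, because there the partial derivatives of $\Phi$ are bounded by $|\Phi|$. By Theorem \ref{thm:flow}, each of these flows is a subsurface deformation along any subsurface into which the $\gamma_j$ can be homotoped.

The proof rests on a bound for spectral projectors. Let $p_k(g)$ be the projection onto the sum of the eigenlines of $g$ for its $k$ eigenvalues of largest modulus, along the other eigenlines.

\begin{lemma}\label{lem:projectors}
If $\rho$ is Hitchin and the axes of $\gamma$ and $\delta$ cross, then
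\[
\max(0,k+l-d)\le\tr\big(p_k(\rho(\gamma))\,p_l(\rho(\delta))\big)\le\min(k,l).
\]
\end{lemma}

\begin{proof}
By \cite[Theorem 1.15]{FG} and \cite{La06}, there is a map $\xi$ from $\partial_\infty\pi$ to full flags that sends attracting fixed points to attracting flags, and cyclically ordered quadruples to positive quadruples. For $(\gamma^+,\delta^+,\gamma^-,\delta^-)$, positivity means the following. In a suitable basis $\xi(\gamma^+)$ is the standard flag $F$, the flag $\xi(\gamma^-)$ is the opposite standard flag, and
\[
\xi(\delta^+)=uF,\qquad\xi(\delta^-)=v^{-1}F,
\]
where $u$ and $v$ are totally positive unipotent lower triangular matrices. In particular all minors of $u$ and $v$ are nonnegative.

In this basis $X=p_k(\rho(\gamma))$ is diagonal, with $k$ ones followed by zeros. Let $M_+$ consist of the first $l$ columns of $u$, and $M_-$ of the last $l$ rows of $v$. The image of $p_l(\rho(\delta))$ is that of $M_+$, and its kernel is that of $M_-$. So $M_-M_+$ is invertible and $p_l(\rho(\delta))=M_+(M_-M_+)^{-1}M_-$.

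For an $l$-element subset $I\subset\{1,\dots,d\}$, let $m_I\ge0$ be the product of the maximal minors of $M_-$ and $M_+$ indexed by $I$. The Cauchy--Binet formula gives
\[
\tr\big(X\,p_l(\rho(\delta))\big)=\frac d{dt}\Big|_{t=0}\log\det\big(M_-e^{tX}M_+\big)=\frac{\sum_Im_I\,|I\cap\{1,\dots,k\}|}{\sum_Im_I}.
\]
This is a convex combination of integers between $\max(0,k+l-d)$ and $\min(k,l)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
(1) By homogeneity we may assume that neither $\gamma$ nor $\delta$ is a proper power. Represent them by closed geodesics of a hyperbolic metric. Perturb these slightly into general position, using a parallel copy if they coincide. There are then $i(\gamma,\delta)$ intersection points. At each intersection point $x$, the two loops based at $x$ give conjugates $\gamma_x$ and $\delta_x$ whose axes cross.

First order perturbation of simple eigenvalues shows that the variation function of $g\mapsto\log(\lambda_1\cdots\lambda_k)$ is $p_k(g)-\frac kd\,\mathsf{id}$. Goldman's product formula \cite[Theorem 3.5]{Go86} therefore reads
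\[
\{L^k_\gamma,L^l_\delta\}=\sum_x\pm\Big(\tr\big(p_k(\rho(\gamma_x))\,p_l(\rho(\delta_x))\big)-\frac{kl}d\Big).
\]
Assume by symmetry that $k\le l$. By Lemma \ref{lem:projectors}, each expression in parentheses is at most $k(d-l)/d$ and at least $-\min\{kl,(d-k)(d-l)\}/d$. Both bounds have absolute value at most $d/4$.

(2) The function $\varphi$ is constant along its flow, so the partial derivatives of $\Phi$ are bounded along a flow line by a constant $K_0$. By (1) and the chain rule,
\[
\Big|\frac d{dt}L^l_\delta(\rho_t)\Big|=|\{L^l_\delta,\varphi\}|\le K_0\,\frac{d(d-1)}4\sum_{j=1}^ni(\gamma_j,\delta).
\]
This gives the estimate as long as the flow line is defined.

On a bounded time interval each $L^1_\delta(\rho_t)$ is thus bounded, and so is each $\tr\,\rho_t(\delta)$. Finitely many traces generate the invariant polynomials on $\Hom(\pi,G)$ \cite{Pr}. Generating invariants define a proper map from the space of closed orbits to Euclidean space \cite{RS}, and $\Hit$ is closed in the space of closed orbits. So over a bounded time interval the flow line stays in a compact subset of the manifold $\Hit$. It is therefore defined for all time.
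\end{proof}

\end{document}
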